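\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\m}{\boldsymbol m}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\z}{\zeta}
\newcommand{\Pf}{\noindent{\bf Proof. }}
\newcommand{\bl}{\hfill$\blacksquare$\medskip}

\begin{document}

\title[Commuting contractions under perturbations of class $\bS_p$]{Von Neumann's inequality in $\bS_p$ and functions of commuting contractions under perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
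Let $T$ and $R$ be $d$-tuples of commuting contractions, where $d$ is arbitrary. We prove that $\|f(T)X\|_{\bS_p}\le(cp)^d\|f\|_\infty\|X\|_{\bS_p}$, $1\le p<\infty$, for all polynomials $f$ and all operators $X$ that intertwine $T$ and $R$. In particular, in normalized Schatten--von Neumann norms any number of commuting contractive matrices satisfy von Neumann's inequality, with a constant that depends neither on the degree nor on the size of the matrices. We then obtain perturbation estimates for such tuples, although they need not have unitary dilations. Analytic functions on the polydisk that are H\"older of order $\alpha$ take perturbations of class $\bS_p$, $1<p<\infty$, to perturbations of class $\bS_{p/\alpha}$. Analytic Lipschitz functions preserve Hilbert--Schmidt perturbations, and analytic functions of class $B^1_{\infty1}$ preserve perturbations of class $\bS_p$, $1<p<\infty$. These estimates are proved for quasicommutators as well.
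\end{abstract}

\maketitle

\begin{center}{\Large Contents}\end{center}
\begin{enumerate}
\item[1.] Introduction
\item[2.] Polynomials and function spaces
\item[3.] Transformers
\item[4.] Von Neumann's inequality in $\bS_p$
\item[5.] Almost orthogonality in $\bS_2$
\item[6.] Lipschitz functions. Hilbert--Schmidt perturbations
\item[7.] Polynomials. Perturbations of class $\bS_p$
\item[8.] Besov and H\"older functions
\item[] References
\end{enumerate}

\section{\bf Introduction}

Our starting point is the inequality
\begin{equation}\label{AP}
\|f(A)-f(B)\|_{\bS_{p/\alpha}}\le c\,\|f\|_{\Lambda_\alpha}\|A-B\|_{\bS_p}^\alpha,\qquad 0<\alpha<1,\quad1<p<\infty,
\end{equation}
of Aleksandrov and Peller \cite{AP}. It holds for self-adjoint operators, for unitary operators and, when $f$ is analytic in the unit disk $\dd$, for contractions. Its counterpart for Lipschitz functions is due to Birman and Solomyak for $p=2$ (see \cite{BS}) and to Potapov and Sukochev \cite{PS} for $1<p<\infty$.

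Such estimates were later obtained for normal operators \cite{APPS} and for tuples of commuting self-adjoint operators \cite{KPSS}, \cite{NP}. Peller \cite{Pe2} proved H\"older type and Besov class estimates for {\it pairs} of commuting contractions. In each of these settings there is a joint spectral measure, either for the operators themselves or for a dilation. For pairs of contractions it is supplied by And\^o's theorem \cite{An}.

Three commuting contractions need not have commuting unitary dilations \cite{Pa}, and they can violate von Neumann's inequality $\|f(T)\|\le\|f\|_\infty$ \cite{Va}. The question of what replaces this inequality has been studied since the 1970s; see \cite{Di}, \cite[Ch.~1]{Pi1}, \cite{Ha}, and \cite{HW}. The general bounds in the literature are not uniform. For a $d$-tuple $T$ and a polynomial $f$ of degree $n$, Hartz \cite{Ha} obtained the constant $c_d(\log(n+1))^{d-2}$, and he removed the logarithm for homogeneous polynomials in three variables. For $N\times N$ matrices Daher, adapting an argument of Bourgain, obtained a constant of order $(\log(N+1))^d$; see \cite[Ch.~4]{Pi1}.

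We show that in Schatten--von Neumann classes there is a uniform bound for every $d$. Throughout the paper $T=(T_1,\dots,T_d)$ and $R=(R_1,\dots,R_d)$ are tuples of commuting contractions on a Hilbert space. No commutation between $T_i$ and $R_j$ is assumed. In \S\,4 we prove that if $T_jX=XR_j$ for all $j$, then
\begin{equation}\label{i1}
\|f(T)X\|_{\bS_p}\le(cp)^d\|f\|_\infty\|X\|_{\bS_p},\qquad1\le p<\infty,
\end{equation}
for all polynomials $f$. For $d\ge2$ commuting contractions in a von Neumann algebra with tracial state $\tau$ we get
$$
\|f(T)\|_{L^p(\tau)}\le(cp)^{d-2}\|f\|_\infty .
$$
For $N\times N$ matrices this gives a bound for all singular values,
$$
s_k\big(f(T)\big)\le c_d\Big(\log\frac{eN}{k+1}\Big)^{d-2}\|f\|_\infty ,
$$
whose case $k=0$ contains Daher's bound.

Sections 6--8 deal with perturbations. In \S\,8 we extend \eqref{AP} to all $d$: if $f$ is analytic in $\dd^d$ and H\"older of order $\alpha$, then
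\begin{equation}\label{i2}
\|f(T)-f(R)\|_{\bS_{p/\alpha}}\le c\,\|f\|_{\Lambda_\alpha}\max_j\|T_j-R_j\|_{\bS_p}^\alpha,\qquad1<p<\infty .
\end{equation}
The weak type estimate of \cite{AP} for $p=1$ also extends. In \S\,6 we prove the Birman--Solomyak type inequality
\begin{equation}\label{i3}
\|f(T)-f(R)\|_{\bS_2}\le c\,\|f\|_{\rm Lip}\max_j\|T_j-R_j\|_{\bS_2}
\end{equation}
for all analytic Lipschitz functions on $\dd^d$. For functions in the Besov class $(B^1_{\infty1})_+$ we obtain a Lipschitz type estimate in every $\bS_p$, $1<p<\infty$. This estimate and \eqref{i2} are deduced from the main result of \S\,7, which bounds $f(T)-f(R)$ by the differences of powers $T_j^m-R_j^m$.

Three cases are not covered. We prove nothing new about the operator norm in infinite dimensions, we do not obtain \eqref{i3} in $\bS_p$ with $p\ne2$ for all Lipschitz functions, and we do not obtain a Lipschitz type estimate in the trace norm.

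Several ideas come from earlier work. The factorization of a kernel into two $H^2$ factors, placed on the two sides of an operator function, is taken from \cite[Ch.~4]{Pi1} and \cite{Ha}. The majorants in \S\,4 are a form of the noncommutative maximal norm of Pisier \cite{Pi2} and Junge \cite{Ju}. The key estimate of \S\,4 was suggested by Peller's description of Hankel operators of class $\bS_p$ \cite{Pe1} and its operator space version \cite{Sa}, since an operator that intertwines two strict contractions can be viewed as a block Hankel matrix.

Notation and elementary identities are collected in \S\,2 and \S\,3. In \S\,5 we establish the almost orthogonality principle that takes the place of a joint spectral measure.

We abbreviate $\|\cdot\|_{\bS_p}$ to $\|\cdot\|_p$ and number singular values from $0$. The basic properties of $\bS_p$ can be found in \cite{GK}. Unless stated otherwise, $c$ and $\gamma$ denote positive constants that depend only on $d$, $p$, and $\alpha$.

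\section{\bf Polynomials and function spaces}

All polynomials are analytic, $\|f\|_\infty$ is the supremum of $|f|$ over the polydisk, and $\m$ is normalized Lebesgue measure on a torus. The {\it spectrum} of a polynomial in a given variable is the set of exponents with which that variable occurs.

Let $v$ be equal to $1$ on $[0,1]$, to $0$ on $[2,\infty)$, and be linear on $[1,2]$. The de la Vall\'ee Poussin operators $V_s:z^u\mapsto v(u/2^s)z^u$, $s\ge0$, have norm at most $3$ with respect to $\|\cdot\|_\infty$. Put
$$
W_0=V_4,\qquad W_s=V_{s+4}-V_{s+3},\quad s\ge1 .
$$
Then $g=\sum_sW_sg$ and $\|W_sg\|_\infty\le6\|g\|_\infty$. The spectrum of $W_sg$ lies in $(2^{s+3},2^{s+5})$ for $s\ge1$, and in $[0,2^5)$ for $s=0$. If the spectrum of $g$ lies in $[2^k-1,2^{k+r}]$, then at most $r+6$ of the polynomials $W_sg$ are nonzero.

Consider the intervals of integers $I_s=[2^s-1,2^{s+6})$ and $J_s=[2^s-1,2^{s+1}-1)$, and put
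$$
\varphi_s(z)=2^{-s/2}\sum_{u\in I_s}z^u,\qquad\psi_s(z)=2^{-s/2}\sum_{u\in J_s}z^u .
$$
Thus $\|\varphi_s\|_{H^2}\le8$ and $\|\psi_s\|_{H^2}=1$. We also need the symmetric polynomials
$$
b_s(z,w)=\tfrac12(zw)^{2^s}\big(z^{2^s}+w^{2^s}\big),\qquad
a_s(z,w)=\prod_{0\le t<s}b_t(z,w)=2^{-s}\sum_{u\in J_s}z^{3(2^s-1)-u}w^u .
$$
The following identities are verified on monomials. For every polynomial $g$,
\begin{equation}\label{rep}
(W_sg)(z)=\int_\T(W_sg)(\z)\,\varphi_s(\bar\z z)\psi_s(\bar\z z)\,d\m(\z).
\end{equation}
If $\deg g<2^{s+5}$, then
\begin{align}
g(z)a_s(z,w)&=\int_\T\z^{3(2^s-1)}g(\z)\,\varphi_s(\bar\z z)\psi_s(\bar\z w)\,d\m(\z),\label{rep2}\\
\big(g(z)-g(w)\big)a_s(z,w)&=\big(z^{2^s}-w^{2^s}\big)\int_\T\z^{2^{s+1}-3}g(\z)\,\varphi_s(\bar\z z)\varphi_s(\bar\z w)\,d\m(\z).\label{rep3}
\end{align}

For $k\in\Z_+^d$, let $V_k$ act as $V_{k_j}$ in the variable $z_j$, $1\le j\le d$. For an integer $r$ we write $k+r=(k_1+r,\dots,k_d+r)$. If $f$ is analytic in $\dd^d$ and continuous up to the boundary, we put
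$$
f_0=V_{(0,\dots,0)}f-f(0),\qquad f_n=V_{(n,\dots,n)}f-V_{(n-1,\dots,n-1)}f,\quad n\ge1 .
$$
The class $(B^1_{\infty1})_+$ is defined by the condition $\|f\|_{B^1_{\infty1}}=\sum_n2^n\|f_n\|_\infty<\infty$. For $0<\alpha<1$, the class $(\Lambda_\alpha)_+$ consists of the analytic functions with finite H\"older constant $\|f\|_{\Lambda_\alpha}$ of order $\alpha$ on $\dd^d$. By Jackson's theorem,
\begin{equation}\label{jack}
\|f_n\|_\infty\le c\,2^{-n\alpha}\|f\|_{\Lambda_\alpha}.
\end{equation}
Finally, $\|f\|_{\rm Lip}=\max_j\|\partial_jf\|_\infty$.

\section{\bf Transformers}

A {\it transformer} is a linear map on a space of operators. The transformers
$$
\cL_jX=T_jX,\qquad\cR_jX=XR_j
$$
commute with each other, and $f(T)Q-Qf(R)=\big(f(\cL)-f(\cR)\big)Q$. Their adjoints on $\bS_2$ are $\cL_j^*X=T_j^*X$ and $\cR_j^*X=XR_j^*$. Note that $\cL_i$ commutes with $\cR_j^*$ for all $i$ and $j$, but in general it does not commute with $\cL_j^*$. Put
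$$
\cA_{j,t}=a_t(\cL_j,\cR_j),\qquad\cB_{j,t}=b_t(\cL_j,\cR_j),\qquad\Delta_{j,t}=\cL_j^{2^t}-\cR_j^{2^t}.
$$
The index $j$ is omitted when only one variable is involved.

\begin{lem}\label{sand}
Let $\varphi$ and $\psi$ be polynomials in $d$ variables, let $h\in C(\T^d)$, and let each of $\cX$, $\cY$ be one of the tuples $\cL$, $\cR$. Then the transformer
\begin{equation}\label{sw}
\int_{\T^d}h(\z)\,\varphi(\bar\z\cX)\psi(\bar\z\cY)\,d\m(\z)
\end{equation}
has norm at most $\|h\|_\infty\|\varphi\|_{H^2}\|\psi\|_{H^2}$, both in the operator norm and in the trace norm.
\end{lem}

\Pf By Parseval's identity, $\int\|\varphi(\bar\z T)x\|^2d\m(\z)\le\|\varphi\|_{H^2}^2\|x\|^2$. The same is true of $\varphi(\bar\z T)^*$, and with $\psi$ or $R$ in place of $\varphi$ or $T$. If $\cX=\cY$, then \eqref{sw} is multiplication by a single operator, and the Cauchy--Schwarz inequality bounds the norm of this operator. If $\cX=\cL$ and $\cY=\cR$, then \eqref{sw} sends $X$ to $\int h(\z)\varphi(\bar\z T)X\psi(\bar\z R)\,d\m(\z)$. The Cauchy--Schwarz inequality bounds the sesquilinear form of this operator. It also bounds its trace norm when $X$ has rank one, which suffices. The remaining case is symmetric. \bl

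Applying \eqref{rep} in each variable, we recover the known estimate $\|f(T)\|\le c(n+1)^d\|f\|_\infty$ for polynomials of degree at most $2^n$ in each variable. Hence the series
$$
f(T)=f(0)I+\sum_{n\ge0}f_n(T)
$$
converges in norm for $f$ in any of the classes of \S\,2. We take it as the definition of $f(T)$.

Next, we sort vectors according to the time at which the powers of a contraction $S$ absorb them. Fix integers $\rho\ge1$ and $\nu\ge0$. Put $M_k=2^{\rho k}-1$, $m_k=M_{k+1}-M_k$, $\Pi_u=S^{*u}S^u$, and
$$
E_k(S)=S^{*M_k}(I-\Pi_{m_k}),\quad0\le k<\nu,\qquad E_\nu(S)=S^{*M_\nu}.
$$
The sequence $\Pi_u$ is nonincreasing and $(I-\Pi_m)^2\le I-\Pi_m$. Therefore the contractions $E_k=E_k(S)$ satisfy
\begin{equation}\label{E}
\sum_{k=0}^\nu E_kS^{M_k}=I,\qquad\sum_{k=0}^\nu E_kE_k^*\le I,\qquad
S^{*u}E_k^*E_kS^u\le\Pi_u-\Pi_{u+m_k}\quad(k<\nu).
\end{equation}
When working with the $j$th variable we put $E_k=E_k(T_j)$ and $F_l=E_l(R_j^*)^*$. Then every operator $Y$ can be written as
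\begin{equation}\label{res}
Y=\sum_{k,l=0}^\nu E_k\,T_j^{M_k}YR_j^{M_l}\,F_l .
\end{equation}

\section{\bf Von Neumann's inequality in $\bS_p$}

\begin{thm}\label{vN}
There is an absolute constant $c_0$ with the following property. If $1\le p<\infty$, $X\in\bS_p$, and $T_jX=XR_j$ for $1\le j\le d$, then
$$
\|f(T)X\|_p\le(c_0p)^d\|f\|_\infty\|X\|_p
$$
for every polynomial $f$.
\end{thm}

We say that a pair $(P,P')$ of positive operators {\it majorizes} $Y$ if
$$
2|(Yx,y)|\le(Py,y)+(P'x,x)\quad\text{for all }x,\ y.
$$
In this case $(\lambda P,\lambda^{-1}P')$ also majorizes $Y$ for every $\lambda>0$. Consequently, $Y=P^{1/2}CP'^{1/2}$ for a contraction $C$, and $\|Y\|_p^2\le\|P\|_p\|P'\|_p$. The pair $(APA^*,B^*P'B)$ majorizes $AYB$. Sums and integrals of majorants majorize the corresponding sums and integrals.

\medskip

\noindent{\bf Proof of Theorem \ref{vN}.} The constants in this proof are absolute. Fix $n$. For $0\le j\le d$, let $\mathfrak Y_j$ be the set of operators $f(T)X$, where $f$ depends only on $z_1,\dots,z_j$, has degree at most $2^n$ in each variable, and $\|f\|_\infty\le1$. The set $\mathfrak Y_0$ has the common majorant $(|X^*|,|X|)$. It is therefore enough to prove the following assertion.

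\smallskip

$(*)$ {\it If $\mathfrak Y_{j-1}$ has a common majorant $(P,P')$ with $\|P\|_p,\|P'\|_p\le K$, then $\mathfrak Y_j$ has a common majorant with both norms at most $c_0pK$.}

\smallskip

Let $\rho$ be the least integer such that $\rho\ge p$, and let $\nu=[n/\rho]$. Take $f$ as in the definition of $\mathfrak Y_j$ and put $h_{kls}=W_s\big(z_j^{M_k+M_l}f\big)$, where $W_s$ acts in $z_j$. Since $XR_j=T_jX$, formulae \eqref{res} and \eqref{rep} give
\begin{equation}\label{main}
f(T)X=\sum_{k,l,s}\int_\T E_k\varphi_s(\bar\z T_j)\,\big[h_{kls}(T_1,\dots,T_{j-1},\z)X\big]\,\psi_s(\bar\z R_j)F_l\,d\m(\z).
\end{equation}
The operators in square brackets belong to $6\,\mathfrak Y_{j-1}$.

By comparing spectra we see that $h_{kls}=0$ unless $s\le n$ and $k,l\le k(s)$, where
$$
k(s)=\min\big\{\nu,[(s+5)/\rho]\big\}.
$$
On $\{0,\dots,n\}$ the function $k(s)$ takes each value at most $\rho+5$ times. For $r\ge0$ put
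$$
\Xi_r(P)=\sum_s2^{-s}\sum_{u\in I_s}E_kT_j^uPT_j^{*u}E_k^*,\qquad k=k(s)-r,
$$
where the sum is over those $s\le n$ for which $k\ge0$. Define $\Xi_r'$ in the same way with $R_j^*$ in place of $T_j$. We claim that
\begin{equation}\label{Xi}
\|\Xi_r\|_{\bS_p\to\bS_p}\le cp\,2^{-r},\qquad\|\Xi'_r\|_{\bS_p\to\bS_p}\le cp\,2^{-r}.
\end{equation}

It suffices to consider $\Xi_r$. This map is completely positive, and $\Xi_r(I)\le64(\rho+5)I$ by \eqref{E}. Its norm on $\bS_1$ is the norm of the operator
\begin{equation}\label{dual}
\sum_s2^{-s}\sum_{u\in I_s}T_j^{*u}E_k^*E_kT_j^u .
\end{equation}
Terms with $k=\nu$ occur only when $r=0$, and they contribute at most $64(\rho+5)I$. Let $k<\nu$ and $\Pi_u=T_j^{*u}T_j^u$. We have $m_k\le2^{s+5+\rho(1-r)}$. Each increment $\Pi_w-\Pi_{w+1}$ enters the sum $\sum_{u\in I_s}(\Pi_u-\Pi_{u+m_k})$ at most $\min\{m_k,2^{s+6}\}$ times. Hence, by \eqref{E}, the $s$th term of \eqref{dual} is at most
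$$
64\min\{1,2^{\rho(1-r)}\}\big(\Pi_{2^s-1}-\Pi_{2^{s+\rho+7}-1}\big).
$$
The differences in parentheses add up to at most $(\rho+7)I$. Thus the norm of $\Xi_r$ is at most $c\rho$ on bounded operators and at most $c\rho\min\{1,2^{\rho(1-r)}\}$ on $\bS_1$. Since $p\le\rho\le2p$, interpolation gives \eqref{Xi}.

Now fix $r,r'\ge0$ and collect the terms of \eqref{main} with $k=k(s)-r$ and $l=k(s)-r'$. By Parseval's identity and the inclusion $J_s\subset I_s$, their sum is majorized by
$$
\big(6\lambda\,\Xi_r(P),\ 6\lambda^{-1}\Xi'_{r'}(P')\big),\qquad\lambda=2^{(r-r')/2}.
$$
This pair does not depend on $f$. By \eqref{Xi}, both of its members have $\bS_p$ norm at most $cp\,2^{-(r+r')/2}K$. Summation over $r$ and $r'$ proves $(*)$. \bl

\begin{thm}\label{trace}
Let $d\ge2$ and let $T_1,\dots,T_d$ be commuting contractions in a von Neumann algebra with a faithful normal tracial state $\tau$. Then for $1\le p<\infty$ and every polynomial $f$,
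$$
\|f(T)\|_{L^p(\tau)}\le(c_0p)^{d-2}\|f\|_\infty .
$$
\end{thm}

\Pf Take $R=T$ and $X=I$. By And\^o's inequality \cite{An}, the pair $(I,I)$ majorizes $\mathfrak Y_2$. The maps $\Xi_r$ and $\Xi_r'$ preserve the algebra, and the proof of $(*)$ applies to $L^p(\tau)$ without change. Use $(*)$ for $j=3,\dots,d$. \bl

\begin{cor}
Let $d\ge2$ and let $T_1,\dots,T_d$ be commuting contractive $N\times N$ matrices. Then for every polynomial $f$,
$$
s_k\big(f(T)\big)\le e\Big(c_0\log\frac{eN}{k+1}\Big)^{d-2}\|f\|_\infty,\qquad0\le k<N .
$$
\end{cor}

\Pf Let $\tau$ be the normalized trace. Then $s_k(Y)\le(N/(k+1))^{1/p}\|Y\|_{L^p(\tau)}$. Apply Theorem \ref{trace} with $p=\log(eN/(k+1))$. \bl

\section{\bf Almost orthogonality in $\bS_2$}

In this section transformers act on the Hilbert space $\bS_2$. If $\mathcal E$ is an auxiliary Hilbert space, we let them act on $\mathcal E\otimes\bS_2$ through the second factor. Put
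$$
U_i=\cL_i\cR_i^*,\qquad1\le i\le d .
$$
A contraction from $\mathcal E\otimes\bS_2$ to $\mathcal E'\otimes\bS_2$ is called {\it elementary} if it commutes with all the $U_i$, or if it commutes with all the $U_i^*$. Contractions that depend only on $\cL$ and $\cR^*$ are of the first kind, and those that depend only on $\cL^*$ and $\cR$ are of the second kind. Let $\cT_N$ be the absolutely convex hull of the transformers on $\bS_2$ that are products of at most $N$ elementary contractions. This class is closed under taking adjoints, and $\cT_N\cT_{N'}\subset\cT_{N+N'}$.

\begin{lem}\label{tame}
{\em(i)} The transformer \eqref{sw} belongs to $\|h\|_\infty\|\varphi\|_{H^2}\|\psi\|_{H^2}\cT_3$.

{\em(ii)} Let $r\ge1$, and let $g(z,w)$ be a polynomial in $2d$ variables whose spectra in $z_i$ and $w_i$ lie in $[2^{k_i}-1,2^{k_i+r}]$, $1\le i\le d$. Then $g(\cL,\cR)\in c\,r^{2d}\|g\|_\infty\cT_5$.
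\end{lem}

\Pf The transformer \eqref{sw} is the composition of three maps. The first sends $X$ to the function $\z\mapsto\psi(\bar\z\cY)X$ in $L^2(\T^d)\otimes\bS_2$. The second is multiplication by $h$. The third is integration against $\varphi(\bar\z\cX)$. After normalization each of them is elementary, which proves (i).

To prove (ii), apply the operators $W_s$ in all $2d$ variables. This splits $g$ into at most $cr^{2d}$ pieces. Represent each piece by \eqref{rep} and factor it as above, with separate factors for $\cL$ and $\cR$. \bl

The contractions $\cA_{i,t}$ and $\cA_{i,t}^*$ will be called {\it averaging factors} of level $t$ in the $i$th variable. The positive contractions
$$
I-\cL_i^{*2^k}\cL_i^{2^k},\qquad I-\cR_i^{*2^k}\cR_i^{2^k},\qquad I-\cB_{i,k}^*\cB_{i,k}
$$
will be called {\it cancelling factors} of level $k$ in the $i$th variable. All of them lie in $2\cT_4$. A {\it word} is a product of at most $N$ factors from $2\cT_N$. In the next two lemmas the constants depend on $N$. In all applications $N$ depends only on $d$.

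\begin{lem}\label{word}
Suppose that a word contains a cancelling factor of level $k$ and an averaging factor of level $t$ in the same variable. Then its norm is at most $c\,2^{-\gamma(t-k)}$.
\end{lem}

\Pf We may assume that $t\ge k$. Passing to the adjoint if necessary, we reduce the problem to estimating $GZA$, where $G$ is the cancelling factor, $A$ is the averaging factor, and $Z\in\cT_{N^2}$. We omit the index of the variable and put $a=2^k$,
$$
\eta(x)=\|x-U^ax\|,\qquad\eta_*(x)=\|x-U^{*a}x\| .
$$
All vectors $x$ below are in the unit ball. We have $\eta_*(x)^2\le2\operatorname{Re}(x-U^ax,x)\le2\eta(x)$, and similarly $\eta(x)^2\le2\eta_*(x)$. An elementary contraction does not increase one of the quantities $\eta$, $\eta_*$. Hence
\begin{equation}\label{w1}
\eta(Zx)\le c\,\eta(x)^\gamma .
\end{equation}

Next, $U^a\cA_t=2^{-t}\sum_{u\in J_t}\cL^{3(2^t-1)-u+a}\cR^{*a}\cR^u$. Shift the summation index by $a$ and compare with $\cA_t$. This gives
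$$
\eta(\cA_tx)\le2a2^{-t}+2^{-t}\sum_{u\in J_t}\big\|(I-\cR^{*a}\cR^a)\cR^ux\big\| .
$$
The square of the $u$th term is at most $\|\cR^ux\|^2-\|\cR^{u+a}x\|^2$, and these differences add up to at most $a$. Thus $\eta(\cA_tx)\le3(a2^{-t})^{1/2}$. The same argument with $\cL^*$, $\cR^*$ in place of $\cL$, $\cR$ gives this bound for $\eta_*(\cA_t^*x)$. In either case
\begin{equation}\label{w2}
\eta(Ax)\le c\,2^{-(t-k)/4}.
\end{equation}

Finally,
$$
\|(\cL^a-\cR^a)x\|^2+\big(\|x\|^2-\|\cL^ax\|^2\big)+\big(\|x\|^2-\|\cR^ax\|^2\big)=2\operatorname{Re}(x-U^ax,x)\le2\eta(x).
$$
Moreover, $\|\cL^{3a}x\|\ge\|U^{3a}x\|\ge\|x\|-3\eta(x)$ and $\|(\cB_k-\cL^{3a})x\|\le\frac32\|(\cL^a-\cR^a)x\|$. So each of the contractions $B=\cL^a,\cR^a,\cB_k$ satisfies $\|x\|^2-\|Bx\|^2\le c\,\eta(x)^{1/2}$. Since $\|(I-B^*B)x\|^2\le\|x\|^2-\|Bx\|^2$, we get $\|Gx\|\le c\,\eta(x)^{1/4}$. Together with \eqref{w1} and \eqref{w2}, this completes the proof. \bl

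\begin{lem}\label{CS}
Let $n,b\ge0$, and let $\{Z_t\}$ be a family of words indexed by a subset of $\{0,\dots,n\}^d$. Suppose that for each $i$ the word $Z_t$ contains an averaging factor of level $t_i$ in the $i$th variable and, if $t_i+b<n$, a cancelling factor of level at most $t_i+b$ in the same variable. Then
$$
\Big\|\sum_tZ_t\Big\|\le c(b+1)^d\max_t\|Z_t\|^{1/2}.
$$
\end{lem}

\Pf Put $\varepsilon=\max_t\|Z_t\|$ and $|t|=\max_i|t_i|$. By Lemma \ref{word}, the norms of $Z_t^*Z_{t'}$ and $Z_tZ_{t'}^*$ are at most $c\,2^{-\gamma(|t-t'|-b)_+}$. They are also at most $\varepsilon^2$. Take the geometric mean of these bounds and apply the Cotlar--Stein lemma \cite[Ch.~VII, \S\,2]{St}. \bl

\section{\bf Lipschitz functions. Hilbert--Schmidt perturbations}

From now on $Q$ is a bounded operator, and
$$
K_j=T_jQ-QR_j,\qquad\delta(f)=f(T)Q-Qf(R).
$$
The estimates stated in the introduction correspond to $Q=I$.

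\begin{thm}\label{HS}
There is a number $c$, depending only on $d$, such that for every analytic Lipschitz function $f$ on $\dd^d$,
$$
\|f(T)Q-Qf(R)\|_2\le c\,\|f\|_{\rm Lip}\max_j\|T_jQ-QR_j\|_2 .
$$
\end{thm}

\Pf The operators $V_k$ are uniformly bounded with respect to $\|\cdot\|_{\rm Lip}$, and the $\bS_2$ norm is lower semicontinuous. So we may assume that $f$ is a polynomial with $\|f\|_{\rm Lip}\le1$. Replacing $T$, $R$ by $\lambda T$, $\lambda R$ with $\lambda<1$, we may also assume that the contractions are strict. All series below then converge absolutely.

For a polynomial $g$ put
$$
(\mathfrak D_jg)(z,w)=\frac{g(w_1,\dots,w_{j-1},z_j,\dots,z_d)-g(w_1,\dots,w_j,z_{j+1},\dots,z_d)}{z_j-w_j}.
$$
Then $\|\mathfrak D_jg\|_\infty\le\|\partial_jg\|_\infty$ and
\begin{equation}\label{gle}
\delta(g)=\sum_j(\mathfrak D_jg)(\cL,\cR)K_j .
\end{equation}

Since $\cA_{i,s+1}=\cB_{i,s}\cA_{i,s}$, we have the telescoping identity
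$$
I=\sum_{s\ge0}\cA_{i,s}^*(I-\cB_{i,s}^*\cB_{i,s})\cA_{i,s}.
$$
Apply it for $i=1$ to $\delta(f)$, then for $i=2$ to $\cA_{1,s}\delta(f)$, and so on. We obtain
\begin{equation}\label{LP}
\delta(f)=\sum_{k\in\Z_+^d}O_k\cA_k\delta(f),
\end{equation}
where $\cA_k=\prod_i\cA_{i,k_i}$ and $O_k$ is the product of the transformers $\cA_{i,k_i}^*(I-\cB_{i,k_i}^*\cB_{i,k_i})$ taken in the order $i=1,\dots,d$. The words $O_k$ contain the factors required in Lemma \ref{CS} with $b=0$.

Write $V_{k+r}f-V_{k+r-1}f=\sum_{i=1}^df_{kri}$, raising the coordinates of the index one at a time. Then
$$
f=V_{k+4}f+\sum_{r\ge5}\sum_{i=1}^df_{kri}.
$$
By \eqref{gle} and Lemmas \ref{tame}\,(ii) and \ref{CS}, the contribution of the polynomials $V_{k+4}f$ to \eqref{LP} has norm at most $c\max_j\|K_j\|_2$.

Fix $r\ge5$ and $i$, and let $g=f_{kri}$. This polynomial has degree less than $2^{k_j+r+1}$ in $z_j$ for each $j$, and it is divisible by $z_i^{2^{k_i+r-1}}$. Also $\|g\|_{\rm Lip}\le c$ and, by Jackson's theorem, $\|g\|_\infty\le c\,2^{-k_i-r}$. Put $t=k_i+[r/2]$ and $m=3(2^t-1)$. Since $m\le2^{k_i+r-1}$, we can write $g=z_i^mh$, where $\|h\|_\infty=\|g\|_\infty$ and $\|h\|_{\rm Lip}\le c$. We have
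$$
\delta(g)=\cL_i^m\delta(h)+h(\cR)\delta(z_i^m),\qquad(\cL_i-\cR_i)\delta(h)=\big(h(\cL)-h(\cR)\big)K_i .
$$
It follows that
\begin{equation}\label{spl}
\delta(g)=\cA_{i,t}\sum_j(\mathfrak D_jh)(\cL,\cR)K_j+q(\cL,\cR)K_i,
\end{equation}
where
$$
q(z,w)=\frac{z_i^m-a_t(z_i,w_i)}{z_i-w_i}\big(h(z)-h(w)\big)+\frac{z_i^m-w_i^m}{z_i-w_i}\,h(w).
$$
Both fractions are polynomials bounded by $m$, and so $\|q\|_\infty\le c\,2^{-r/2}$.

By Lemma \ref{tame}\,(ii),
$$
\cA_k(\mathfrak D_jh)(\cL,\cR)\in c\,r^{2d}\cT_5,\qquad\cA_kq(\cL,\cR)\in c\,r^{2d}2^{-r/2}\cT_5 .
$$
By Lemma \ref{word}, $\|O_k\cA_{i,t}\|\le c\,2^{-\gamma r}$. Substitute \eqref{spl} in \eqref{LP} and sum over $k$ with the help of Lemma \ref{CS}. We find that the contribution of the polynomials $f_{kri}$, $k\in\Z_+^d$, has norm at most $c\,r^{2d}2^{-\gamma r}\max_j\|K_j\|_2$, with a possibly smaller $\gamma$. These bounds are summable in $r$. \bl

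The Lipschitz condition is necessary in Theorem \ref{HS}, as one sees on a one-dimensional space.

\section{\bf Polynomials. Perturbations of class $\bS_p$}

The purpose of this section is to reduce arbitrary polynomials to powers of the individual operators.

\begin{thm}\label{pol}
Let $1<p<\infty$. There is a number $c$, depending only on $d$ and $p$, such that for every polynomial $f$ of degree at most $2^n$ in each variable,
$$
\|f(T)Q-Qf(R)\|_p\le c\,\|f\|_\infty\sum_{u=0}^n(n-u+3)^{15d}\max_j\big\|T_j^{2^u}Q-QR_j^{2^u}\big\|_p .
$$
\end{thm}

Fix $n$ and put $\beta_u=n-u+3$. We use the operators $E_k$ and $F_l$ of \S\,3 with $\rho=1$ and $\nu=n$, so that $M_k=2^k-1$. In each variable we define
$$
\Gamma_{klt}Y=E_k(\cA_tY)F_l,\qquad0\le k,l,t\le n .
$$
This word contains an averaging factor of level $t$. It contains a cancelling factor of level $k$ if $k<n$, and one of level $l$ if $l<n$. We put $\sigma=\sigma(k,l)=\max\{k-3,l-3,0\}$.

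\begin{lem}\label{one}
Consider one variable, and let $\cX$ be $\cL$ or $\cR$. If $\deg g\le2^n$, then
\begin{equation}\label{exp}
g(\cX)=\sum_{k,l=0}^n\ \sum_{s=\sigma}^n\ \sum_{t=0}^s\Gamma_{klt}\,\cA_t\,\pi_{klst}(\cL,\cR)\,g_{kls}(\cX)\,\Delta_t^{\varepsilon},
\end{equation}
where $\varepsilon=1$ if $t<s$ and $\varepsilon=0$ if $t=s$. Here
$$
g_{kl\sigma}=V_{\sigma+4}g,\qquad g_{kls}=z^{-6(2^s-1)}W_sg\quad(s>\sigma).
$$
The polynomials $\pi_{klst}$ do not depend on $g$, and the moduli of their coefficients add up to at most $6$. For $t=s$, $\pi_{klst}$ is a monomial that does not depend on $\cX$.
\end{lem}

\Pf Put $D_s=6(2^s-1)$. For $x=z$ or $x=w$,
$$
x^{D_s}=a_s^2+\sum_{t<s}a_t^2\,x^{D_s-D_{t+1}}\big(x^{6\cdot2^t}-b_t^2\big).
$$
The last factor is the product of $z^{2^t}-w^{2^t}$ and a polynomial whose coefficients have moduli adding up to at most $6$.

Apply \eqref{res} to $g(\cX)Y$ and write $g=V_{\sigma+4}g+\sum_{\sigma<s\le n}W_sg$. If $s>\sigma$, then $W_sg$ is divisible by $z^{D_s}$, and we apply the above identity to $\cX^{D_s}$. If $s=\sigma$, then $D_\sigma\le\max\{M_k,M_l\}$, and we apply it to a factor $\cL^{D_\sigma}$ or $\cR^{D_\sigma}$ of $\cL^{M_k}\cR^{M_l}$, chosen independently of $\cX$. One of the two copies of $\cA_t$ goes into $\Gamma_{klt}$. \bl

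For a triple $\tau=(k,l,t)$ of multi-indices in $\{0,\dots,n\}^d$, let $\Gamma_\tau$ be the product of the transformers $\Gamma_{k_il_it_i}$ in the order $i=1,\dots,d$. We call $(t-k,t-l)\in\Z^{2d}$ the {\it offset} of $\tau$.

A transformer is called {\it admissible} if it is a contraction both in the operator norm and in the trace norm and belongs to $\cT_N$, where $N$ is a sufficiently large number depending only on $d$. Admissible transformers form a convex set. For $b\ge3$, a {\it sum of order} $b$ is a transformer
$$
\Phi=\sum_\tau\Gamma_\tau H_\tau,
$$
in which the $H_\tau$ are admissible and $\tau$ runs over triples with $k_i,l_i\le t_i+b$ for all $i$.

\begin{lem}\label{str}
If $f$ has degree at most $2^n$ in each variable, then
$$
f(\cL)-f(\cR)=c\,\|f\|_\infty\sum_{j=1}^d\sum_{u=0}^n\beta_u^{2d}\,\Phi_{ju}\Delta_{j,u},
$$
where $\Phi_{ju}$ is a sum of order $\beta_u$.
\end{lem}

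\Pf Apply \eqref{exp} in the first variable, treating the remaining variables as coefficients. Everything to the right of $\Gamma_{k_1l_1t_1}$ is then a polynomial in the commuting transformers $\cL_i$ and $\cR_i$. So we can apply \eqref{exp} to it in the second variable, and so on. As a result, $f(\cX)$ becomes a sum of terms
\begin{equation}\label{term}
\Gamma_\tau\,\pi(\cL,\cR)\,g(\cX)\prod_i\cA_{i,t_i}\Delta_{i,t_i}^{\varepsilon_i},
\end{equation}
indexed by $(k,l,s,t)$. Here $\pi$ is a product of polynomials from Lemma \ref{one}. The polynomial $g$ does not depend on $\cX$, has degree less than $2^{s_i+5}$ in $z_i$, and satisfies $\|g\|_\infty\le6^d\|f\|_\infty$.

Consider first a term in which some $\varepsilon_i$ equals $1$. Let $u=t_j$ be the least of the $t_i$ with $\varepsilon_i=1$. If $\varepsilon_i=1$, then $u\le t_i<s_i\le n$. If $\varepsilon_i=0$, then $t_i=s_i\ge\sigma(k_i,l_i)$. In both cases $k_i,l_i\le t_i+\beta_u$.

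The transformer $\cA_{i,t_i}$ is the product of $\cX_i^{2^{t_i}-1}$ and a convex combination of monomials. The polynomial $g\prod_iz_i^{2^{t_i}-1}$ has spectrum in $[2^{t_i}-1,2^{s_i+6}]$ in the variable $z_i$. So the operators $W_s$ split it into at most $c\beta_u^d$ pieces. By \eqref{rep} and Lemmas \ref{sand} and \ref{tame}\,(i), each piece evaluated at $\cX$ is $c\|f\|_\infty$ times an admissible transformer. Thus \eqref{term} has the form
$$
c\,\|f\|_\infty\beta_u^d\,\Gamma_\tau H\Delta_{j,u}
$$
with admissible $H$. For given $\tau$, $j$, and $u$ there are at most $c\beta_u^d$ such terms.

Now let $s=t$. Then $\pi$ is a monomial that does not depend on $\cX$, and we subtract the term for $\cX=\cR$ from the term for $\cX=\cL$. Write $g(z)-g(w)=\sum_j(z_j-w_j)(\mathfrak D_jg)(z,w)$. Multiply the $j$th summand by $\prod_ia_{t_i}(z_i,w_i)$. Use \eqref{rep3} in the $j$th variable and \eqref{rep2} in the others, with the roles of $z_i$ and $w_i$ interchanged when $i<j$. The result is
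$$
\big(z_j^{2^{t_j}}-w_j^{2^{t_j}}\big)\int_{\T^d}h(\z)\,\varphi(\bar\z z)\psi(\bar\z w)\,d\m(\z),
$$
where $|h|=|g|$ on $\T^d$ and $\|\varphi\|_{H^2},\|\psi\|_{H^2}\le8^d$. By Lemmas \ref{sand} and \ref{tame}\,(i), the corresponding contribution is $c\|f\|_\infty\Gamma_\tau H\Delta_{j,t_j}$ with admissible $H$. Here $k_i,l_i\le t_i+3$ for all $i$. Collecting terms, we obtain the lemma. \bl

\begin{lem}\label{sum}
Let $\Phi$ be a sum of order $b$. If $2\le p<\infty$, then $\|\Phi X\|_p\le c\,b^{3d}\|X\|_p$. If $1<p<2$, then
$$
\|\Phi X\|_p\le c\,b^{6d}\Big(\|X\|_p+\sum_{j=1}^d\sum_{u=0}^n\beta_u^{6d}\|\Delta_{j,u}X\|_p\Big).
$$
\end{lem}

\Pf For $o\in\Z^{2d}$, let $o_+$ be the largest of the positive parts of its coordinates. Let $\Phi^o=\sum_tZ_t$ be the part of $\Phi$ that consists of the terms with offset $o$. It vanishes unless all coordinates of $o$ are at least $-b$. By Lemma \ref{word}, $\|Z_t\|_{\bS_2\to\bS_2}\le c\,2^{-\gamma o_+}$. By Lemma \ref{CS}, after decreasing $\gamma$,
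$$
\|\Phi^o\|_{\bS_2\to\bS_2}\le c\,b^d2^{-\gamma o_+}.
$$

On the other hand, \eqref{E} implies that $\|\sum_tE_{k(t)}Y_tF_{l(t)}\|\le\max_t\|Y_t\|$ whenever $k(t)$ and $l(t)$ are injective. Applying this successively in each variable, we see that $\Phi^o$ is a contraction in the operator norm. Interpolation and summation over $o$ give the assertion for $2\le p<\infty$.

Let $1<p<2$. We need a decomposition of $X$ whose parts are summable in the trace norm. For $g=1$ only the terms with $s=\sigma$ survive in \eqref{exp}, and so
$$
I=\sum_{k,l=0}^n\sum_{t=0}^\sigma\Gamma'_{klt}\Delta_t^\varepsilon,\qquad\Gamma'_{klt}=\Gamma_{klt}\cA_t\pi_{kl\sigma t}(\cL,\cR).
$$
We claim that in one variable
\begin{equation}\label{S1}
\sum\|\Gamma'_{klt}X\|_1\le6\|X\|_1,
\end{equation}
where the sum is over the triples with $t=\sigma(k,l)$ and with a fixed offset. Indeed, for such a triple $\Gamma'_{klt}$ is a convex combination of transformers $X\mapsto E_kT^uXR^vF_l$ with $2^t-1\le u,v<2^{t+4}$. If $k<n$, then by \eqref{E},
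$$
\|E_kT^ux\|^2\le\|T^{2^t-1}x\|^2-\|T^{2^{t+5}-1}x\|^2,
$$
and $k=n$ for at most one $t$. Hence $\sum_t\max_u\|E_kT^ux\|^2\le6\|x\|^2$. The same estimate holds for $F_l^*R^{*v}$. The Cauchy--Schwarz inequality gives \eqref{S1} for operators of rank one, and thus for all $X\in\bS_1$.

Apply the above expansion of $I$ successively in all variables, each time to the operator $\Delta^\varepsilon\cdots\Delta^\varepsilon X$ produced by the previous steps. Group the terms according to the least $t_j$ with $\varepsilon_j=1$, as in Lemma \ref{str}. We obtain
\begin{equation}\label{dec}
X=\Psi_0X+\sum_{j,u}\Psi_{ju}\Delta_{j,u}X .
\end{equation}
Each $\Psi$ here is a sum of terms of the form
$$
Z'=\Gamma'_{k'_1l'_1t'_1}\cdots\Gamma'_{k'_dl'_dt'_d}\,\Delta',
$$
where $\Delta'$ is the product of the remaining factors $\Delta_{i,t'_i}$. These terms satisfy $k'_i,l'_i\le t'_i+b'$, where $b'=3$ for $\Psi_0$ and $b'=\beta_u$ for $\Psi_{ju}$.

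Let $\sum_{t'}Z'_{t'}$ be the part of $\Psi$ with offset $o'$. There are at most $c\,b'^d$ ways to choose the variables with $\varepsilon_i=1$ and the corresponding $t_i'$. In the other variables we use \eqref{S1}, starting with the outermost one. This gives
\begin{equation}\label{S1d}
\sum_{t'}\|Z'_{t'}X\|_1\le c\,b'^d\|X\|_1 .
\end{equation}

The product $\Phi\Psi$ is the sum over $o$, $o'$, and $w\in\Z^d$ of the transformers
$$
\Theta=\sum_tZ_tZ'_{t-w}.
$$
By \eqref{S1d}, $\|\Theta\|_{\bS_1\to\bS_1}\le c\,b'^d$. Up to a constant factor, $Z_tZ'_{t-w}$ is a word. If $w_i>b'$, we apply Lemma \ref{word} to the averaging factor of $Z_t$ and a cancelling factor of $Z'_{t-w}$ in the $i$th variable. If $w_i<-b$, we interchange their roles. We also apply it within each of the two terms. Lemma \ref{CS} then yields
$$
\|\Theta\|_{\bS_2\to\bS_2}\le c\,b^d\,2^{-\gamma\max\{o_+,\;o'_+,\;|w|-b-b'\}}.
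$$
Interpolate between these two bounds and sum over the $5d$ coordinates of $o$, $o'$, and $w$. We get
$$
\|\Phi\Psi\|_{\bS_p\to\bS_p}\le c(b+b')^{6d}\le c(bb')^{6d}.
$$
It remains to apply $\Phi$ to \eqref{dec}. \bl

\noindent{\bf Proof of Theorem \ref{pol}.} Put $\omega_u=\max_j\|\Delta_{j,u}Q\|_p$. The transformers $\Delta_{j,u}$ commute and have norm at most $2$. Hence
$$
\|\Delta_{j',u'}\Delta_{j,u}Q\|_p\le2\omega_{\min\{u,u'\}}.
$$
By Lemmas \ref{str} and \ref{sum},
$$
\|\delta(f)\|_p\le c\|f\|_\infty\sum_{u=0}^n\beta_u^{8d}\Big(\omega_u+\sum_{u'=0}^n\beta_{u'}^{6d}\omega_{\min\{u,u'\}}\Big)
\le c\|f\|_\infty\sum_{u=0}^n\beta_u^{14d+1}\omega_u .
$$
\bl

\section{\bf Besov and H\"older functions}

The first consequence of Theorem \ref{pol} is a Bernstein type inequality.

\begin{thm}\label{Bes}
Let $1<p<\infty$. There is a number $c$, depending only on $d$ and $p$, such that for every polynomial $f$,
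$$
\|f(T)Q-Qf(R)\|_p\le c\,(\deg f)\,\|f\|_\infty\max_j\|T_jQ-QR_j\|_p,
$$
and for every $f\in(B^1_{\infty1})_+$,
$$
\|f(T)Q-Qf(R)\|_p\le c\,\|f\|_{B^1_{\infty1}}\max_j\|T_jQ-QR_j\|_p .
$$
\end{thm}

\Pf We have
\begin{equation}\label{tel}
\Delta_{j,u}Q=\sum_{i=0}^{2^u-1}T_j^iK_jR_j^{2^u-1-i},
\end{equation}
and so $\|\Delta_{j,u}Q\|_p\le2^u\|K_j\|_p$. The first inequality now follows from Theorem \ref{pol}. To get the second, apply the first to the polynomials $f_n$ and add the results. \bl

The proof of \eqref{AP} in \cite{AP} controls high frequencies by the estimate $\|f_n(A)\|\le\|f_n\|_\infty$, which we do not have. We use Theorem \ref{pol} with two finite exponents instead.

\begin{thm}\label{Hol}
Let $0<\alpha<1$ and $1<p<\infty$. There is a number $c$, depending only on $d$, $p$, and $\alpha$, such that for every $f\in(\Lambda_\alpha)_+$,
$$
\|f(T)Q-Qf(R)\|_{p/\alpha}\le c\,\|f\|_{\Lambda_\alpha}\|Q\|^{1-\alpha}\max_j\|T_jQ-QR_j\|_p^\alpha .
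$$
Moreover, with $c$ depending only on $d$ and $\alpha$,
$$
s_i\big(f(T)Q-Qf(R)\big)\le c\,\|f\|_{\Lambda_\alpha}\|Q\|^{1-\alpha}(i+1)^{-\alpha}\max_j\|T_jQ-QR_j\|_1^\alpha,\qquad i\ge0 .
$$
\end{thm}

\Pf We treat $p>1$ and $p=1$ together. By homogeneity, assume that $\|Q\|=\|f\|_{\Lambda_\alpha}=1$, and let $\kappa=\max_j\|K_j\|_p<\infty$. Fix exponents $q_0$ and $q_1$ with $p<q_0<p/\alpha<q_1<\infty$. Put
$$
\sigma_i=\frac1{i+1}\sum_{j=1}^d\sum_{k=0}^is_k(K_j),\qquad D_u=\sum_{i\ge0}\min\{1,2^u\sigma_i\}^{q_0},\quad u\in\Z .
$$
By \eqref{tel} and Ky Fan's inequality, $s_i(\Delta_{j,u}Q)\le2\min\{1,2^u\sigma_i\}$. Thus $\|\Delta_{j,u}Q\|_q\le2D_u^{1/q}$ for $q\ge q_0$.

Since $\sigma_{2i}\ge\sigma_{2i+1}\ge\sigma_i/2$, we have $2D_u\le D_{u+1}\le2^{q_0}D_u$. Therefore Theorem \ref{pol} and \eqref{jack} show that the operators $Y_n=\delta(f_n)$ satisfy
\begin{equation}\label{Yn}
\|Y_n\|_q\le c\,2^{-n\alpha}D_n^{1/q},\qquad q=q_0,\ q_1 .
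\end{equation}
Put $Y_n=0$ for $n<0$.

For $k\in\Z$, let $N_k$ be the number of singular values of $\delta(f)=\sum_nY_n$ that exceed $2\cdot2^{-k\alpha}$. Splitting the series at $n=k$, we get
$$
N_k\le\Big(2^{k\alpha}\sum_{n\le k}\|Y_n\|_{q_0}\Big)^{q_0}+\Big(2^{k\alpha}\sum_{n>k}\|Y_n\|_{q_1}\Big)^{q_1}.
$$
Choose $\gamma_0$ and $\gamma_1$ so that $\alpha q_0<\gamma_0<p<\gamma_1<\alpha q_1$. By \eqref{Yn} and H\"older's inequality,
$$
N_k\le c\sum_{n\le k}2^{(k-n)\gamma_0}D_n+c\sum_{n>k}2^{(k-n)\gamma_1}D_n .
$$
Consequently,
\begin{equation}\label{conv}
2^{-kp}N_k\le c\sum_{n\in\Z}2^{-\gamma|k-n|}\,2^{-np}D_n .
\end{equation}

Let $p>1$. Since $q_0>p$, Hardy's inequality gives
$$
\sum_n2^{-np}D_n\le c\sum_i\sigma_i^p\le c\,\kappa^p .
$$
Hence, by \eqref{conv}, $\|\delta(f)\|_{p/\alpha}^{p/\alpha}\le c\sum_k2^{-kp}N_k\le c\,\kappa^p$.

Let $p=1$. Then $\sigma_i\le d\kappa/(i+1)$, and so $D_n\le c\,2^n\kappa$. By \eqref{conv}, $N_k\le c\,2^k\kappa$ for all $k\in\Z$, which is equivalent to the second assertion. \bl

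For $p=1$ the weak type conclusion cannot be strengthened to membership in $\bS_{1/\alpha}$, even when $d=1$; see \cite[\S\,8]{AP}.

\end{document}
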